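\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{frontmatter}
\title{Infinite permutations generated by processes with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A stationary permutation is a shift-invariant random linear ordering of
$\mathbb Z$; its law is given by the probabilities of ordinal patterns. We answer
three questions of Bandt on these probabilities. A stationary permutation is
generated by a real process with stationary increments if and only if its patterns
satisfy an Archimedean condition, and this condition fails generically. We
describe all processes with stationary increments that share their pattern
probabilities with a given ergodic cocycle, such as fractional Brownian motion,
and show that the law of one increment singles out the cocycle among them. A
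random walk with atomless steps is determined in this way exactly when it is
recurrent.
\end{abstract}
\end{frontmatter}

\section{Stationary permutations}

Let $\Omega$ be the set of linear orderings of $\mathbb Z$. As in \cite{ff}, we
call its elements {\em infinite permutations} and write $\alpha_i<\alpha_j$ when
$i$ precedes $j$ in the ordering $\alpha$. A sequence $z$ of distinct reals is a
{\em representative} of $\alpha$ if $z_i<z_j$ is equivalent to
$\alpha_i<\alpha_j$. The restriction of $\alpha$ to $\{1,\ldots,n\}$ is its
{\em pattern} of length $n$, an element of $S_n$. The space $\Omega$ is compact
and metrizable in the product topology. The shift $T$ acts on it by
$(T\alpha)_i=\alpha_{i+1}$; we use the same letter for the shift of real
sequences.

A {\em stationary permutation} is a $T$-invariant Borel probability measure $P$ on
$\Omega$. In ergodic theory such measures are known as invariant random orders
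\cite{kieffer}. The measure $P$ is determined by the {\em pattern probabilities}
$P(\pi)$, $\pi\in S_n$, $n\geq 1$, which are the basic quantities of ordinal time
series analysis \cite{bp}.

A {\em process} is a random real sequence indexed by $\mathbb Z$. Unless the
contrary is stated, its values are almost surely distinct. A process
{\em generates} $P$ if the permutation it represents has law $P$. A process
generating a stationary permutation is called {\em order stationary}. The main
examples are {\em processes with stationary increments}: these are the processes
$Z$, normalized by $Z_0=0$, for which the sequence $X_n=Z_n-Z_{n-1}$ is
stationary. Up to the normalization, they include all stationary processes. Since
stationary sequences extend uniquely to negative times, nothing would change if
time ran over $\mathbb N$.

For stationary processes, the information carried by patterns is described by a
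theorem of Bandt and Shiha.

\begin{theorem}\label{t:bs}\cite{bs}
The law of an ergodic stationary process $Y$ is determined by its pattern
probabilities together with the law of $Y_0$.
\end{theorem}

The reason is that values can be recovered as frequencies; the same device gives
the canonical representatives of \cite{afp}. Put
\[
U_i=\limsup_{n\to\infty}\frac1n\,\#\{1\leq k\leq n : \alpha_k<\alpha_i\}.
\]
If $\alpha$ is represented by an ergodic stationary process $Y$, then the
distribution function $F$ of $Y_0$ is continuous, since an atom would produce
equal values. The ergodic theorem gives $U_i=F(Y_i)$, and $F$ is injective on a
set of full measure. Passing to ergodic components, we also see that $P$ is
generated by a stationary process if and only if the $U_i$ are almost surely
distinct; in that case $U$ is such a process.

This argument breaks down for processes with stationary increments: for a
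Gaussian random walk, all the $U_i$ coincide. Bandt
\cite[Section II]{bandt} posed the following problems.

\begin{itemize}
\item[(Q1)] Can one tell from the pattern probabilities whether a process is
stationary, or has stationary increments?
\item[(Q2)] Find order stationary processes which are of neither kind.
\item[(Q3)] Is a process with stationary increments determined by its pattern
probabilities and the law of one increment?
\end{itemize}

As $Z$ and $e^Z$ have the same patterns, we understand the first two problems as
asking which stationary permutations can be generated by processes of each kind.
Related work concerns particular classes of models. Abrams et al.\ \cite{abllp}
study which pattern probabilities are attained by interval maps. Elizalde and
Martinez \cite{em} find patterns which are equally likely in every random walk,
and Mateos Roig, Zunino and Olivares \cite{mzo} show that short patterns of a
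random walk are sensitive to the step law.

In this paper we characterize the stationary permutations generated by processes
with stationary increments. The criterion is a counterpart of H\"older's theorem
that Archimedean ordered groups embed in $\mathbb R$. We then show that it fails
for a simple explicit permutation, and also for a generic one. Finally, we extend
Theorem \ref{t:bs} to all ergodic cocycles, with no moment assumptions, and
determine the random walks for which the answer to (Q3) is positive.

\section{The Archimedean condition}

A {\em jump} is a pair $\{i,j\}$ of distinct times, and $|i-j|$ is its {\em lag}.
Jumps of lag one are called {\em steps}. Given $\alpha$, we regard a jump as the
interval between $\alpha_i$ and $\alpha_j$. Thus a jump $J'$ lies {\em inside}
$J$ if both ends of $J'$ are weakly between the ends of $J$. Two jumps are
{\em disjoint} if the upper end of one does not exceed the lower end of the other.

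A family of jumps is {\em $M$-Archimedean} if none of its members has more than
$M$ pairwise disjoint members inside it. A set $A$ of times is
{\em $(D,M)$-Archimedean} if the jumps of lag at most $D$ with both ends in $A$
form an $M$-Archimedean family. Both properties pass to subsets.

For $\pi\in S_n$, let $r_{D,M}(\pi)$ be the least number of times which must be
removed from $\{1,\ldots,n\}$ to leave a $(D,M)$-Archimedean set. The remaining
times are not renumbered. Define
\[
\delta_P(D,M)=\sup_{n\geq1}\ \frac1n\sum_{\pi\in S_n}P(\pi)\,r_{D,M}(\pi).
\]
This number does not increase with $M$.

We need two lemmas. The first replaces the sets chosen in finite windows by a
single shift-invariant rule. For $B\subseteq\Omega$ write
$A_B(\alpha)=\{i : T^i\alpha\in B\}$.

\begin{lemma}\label{l:sets}
For all $D$ and $M$ there is a Borel set $B$ with $P(B)\geq1-8\delta_P(D,M)$ such
that $A_B(\alpha)$ is $(D,2M)$-Archimedean for almost every $\alpha$.
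\end{lemma}
{\sc Proof.} Choose a largest $(D,M)$-Archimedean set
$A_n(\alpha)\subseteq\{1,\ldots,n\}$ as a function of the pattern of length $n$.
Let $Q_n$ be the law of $(T^k\alpha,\,A_n(\alpha)-k)$, where $\alpha$ has law $P$
and $k$ is independent and uniform in $\{1,\ldots,n\}$. Let $Q$ be a limit point
of the $Q_n$ on the compact space $\Omega\times2^{\mathbb Z}$.

The measure $Q$ is invariant under $(\alpha,A)\mapsto(T\alpha,A-1)$, its first
marginal is $P$, and $Q(0\notin A)\leq\delta_P(D,M)$. A violation of the
Archimedean property involves finitely many times, so the property is closed.
Hence $A$ is $(D,M)$-Archimedean $Q$-almost surely.

Put $p(\alpha)=Q(0\in A\mid\alpha)$ and $B=\{p\geq7/8\}$. Markov's inequality
gives the bound on $P(B)$, and invariance gives
$Q(i\in A\mid\alpha)=p(T^i\alpha)$. Now let $J,J_1,\ldots,J_N$ be jumps of lag at
most $D$ with ends in $A_B(\alpha)$, where the $J_t$ are pairwise disjoint and lie
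inside $J$. The set $J\cup J_t$ consists of at most four times, so the event
$J\cup J_t\subseteq A$ has conditional probability at least $1/2$. At most $M$ of
these $N$ events can hold at once. Therefore $N\leq2M$. \hfill $\Box$

The second lemma assigns lengths to jumps. It uses the classical greedy piercing
of intervals, and is close to Fishburn's results on interval orders with bounded
lengths \cite{fishburn}. We need it for a whole chain of families at once.

\begin{lemma}\label{l:lengths}
Let $W$ be a finite set of times, and let
$\mathcal J_1\subseteq\mathcal J_2\subseteq\cdots$ be families of jumps with ends
in $W$, where $\mathcal J_r$ is $M_r$-Archimedean. Put $c_r=2^{-r}/(M_r+1)$. Then
there are reals $z_i$, $i\in W$, such that $\alpha_i<\alpha_j$ implies
$z_i\leq z_j$, and
\[
c_s\leq|z_i-z_j|\leq M_s+1\qquad\mbox{whenever }\{i,j\}\in\mathcal J_s.
\]
\end{lemma}
{\sc Proof.} List $W$ in the order $\alpha$ and call the places between
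neighbours {\em gaps}. Every jump covers a nonempty run of gaps.

Fix $r$ and define gaps $h_1<h_2<\cdots$ as follows. The gap $h_1$ is the lowest
of the top gaps of members of $\mathcal J_r$. The gap $h_{t+1}$ is the lowest of
the top gaps of those members which lie entirely above $h_t$. We stop when there
are no such members. Let $H_r$ be the set of gaps obtained.

Every $J\in\mathcal J_r$ covers a gap of $H_r$. Indeed, let $h_t$ be the first of
these gaps such that $J$ is not entirely above it. By construction $h_t$ is not
higher than the top gap of $J$, so $J$ covers $h_t$.

Next, for each $t\geq2$ some member of $\mathcal J_r$ has all its gaps in
$(h_{t-1},h_t]$. So a jump covering $m+1$ gaps of $H_r$ has $m$ pairwise disjoint
members of $\mathcal J_r$ inside it. Since the families are nested, a member of
$\mathcal J_s$ covers at most $M_{\max(r,s)}+1$ gaps of $H_r$.

Give a gap $h$ the length $\sum_{r:\,h\in H_r}c_r$, and let $z_i$ be the total
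length of the gaps below $i$. A member of $\mathcal J_s$ then has length at least
$c_s$ and at most
\[
\sum_{r\geq1}2^{-r}\,\frac{M_{\max(r,s)}+1}{M_r+1}\leq M_s+1.
\]
This proves the lemma. \hfill $\Box$

\begin{theorem}\label{t:arch}
For a stationary permutation $P$, the following are equivalent.
\begin{itemize}
\item[(i)] $P$ is generated by a process with stationary increments.
\item[(ii)] $\lim_{M\to\infty}\delta_P(D,M)=0$ for every $D$.
\item[(iii)] There is a Borel function $f:\Omega\to\mathbb R$ such that, for
almost every $\alpha$, the sequence given by $Z_0=0$ and
$Z_{n+1}-Z_n=f(T^n\alpha)$ is a representative of $\alpha$.
\end{itemize}
\end{theorem}
{\sc Proof.} It is clear that (iii) implies (i). Assume (i), and fix $D$ and
$\varepsilon>0$. Call a time $i$ good if $1/K\leq|Z_{i+d}-Z_i|\leq K$ for
$d=1,\ldots,D$. For a large integer $K$, each time is good with probability at
least $1-\varepsilon$. The good times form a $(D,K^2)$-Archimedean set, so
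$\delta_P(D,K^2)\leq\varepsilon$. This gives (ii).

Now assume (ii). By Lemma \ref{l:sets}, there are integers $M_r$ and sets $B'_r$
with $P(B'_r)\geq1-2^{-r}$ such that $A_{B'_r}(\alpha)$ is almost surely
$(r,M_r)$-Archimedean. The sets $B_r=\bigcap_{s\geq r}B'_s$ increase, and
$P(B_r)\to1$. Let $\mathcal J_r(\alpha)$ consist of the jumps of lag at most $r$
with ends in $A_{B_r}(\alpha)$. For almost every $\alpha$ these families increase,
the $r$-th one is $M_r$-Archimedean, and every jump $\{i,j\}$ belongs to one of
them. Let $s$ be the index of the first family containing $\{i,j\}$, and put
\[
c^{ij}(\alpha)=c_s,\qquad C^{ij}(\alpha)=M_s+1.
\]

For each window $W$ of $n$ consecutive times, apply Lemma \ref{l:lengths} to the
jumps of these families which have both ends in $W$. The construction involves no
choices, so the resulting numbers $z^W_i(\alpha)$ are Borel functions of $\alpha$,
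and $z^{W+1}_{i+1}(\alpha)=z^W_i(T\alpha)$. For $i\neq j$ define
\[
g^{ij}_n=\frac1n\sum_{W\ni i,j}\bigl(z^W_j-z^W_i\bigr),
\]
the sum being over windows of length $n$. Then $g_n^{ji}=-g_n^{ij}$,
$g_n^{i+1,j+1}=g_n^{ij}\circ T$ and $|g_n^{ij}|\leq C^{ij}$. Moreover,
\begin{equation}\label{e:lower}
g_n^{ij}\geq\Bigl(1-\frac{|i-j|}{n}\Bigr)c^{ij}\qquad\mbox{if }\alpha_i<\alpha_j.
\end{equation}
Let $\{i,j,k\}$ be a set of three times, of diameter $d<n$. A window containing
all three contributes nothing to $g_n^{ij}+g_n^{jk}-g_n^{ik}$, and at most $2d$
windows contain exactly two. Hence
\begin{equation}\label{e:add}
|g_n^{ij}+g_n^{jk}-g_n^{ik}|\leq\frac{2d}{n}\max(C^{ij},C^{jk},C^{ik}).
\end{equation}

The functions $g_n^{ij}/C^{ij}$ lie in the unit ball of $L^2(P)$. Pass to a
subsequence along which they converge weakly for all $i\neq j$, and write the
limits as $g^{ij}/C^{ij}$. Then $\int_Eg_n^{ij}\,dP\to\int_Eg^{ij}\,dP$ for every
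Borel set $E$ on which $C^{ij}$ is bounded. We integrate the relations above,
including \eqref{e:lower} and \eqref{e:add}, over sets on which the functions $C$
involved are bounded. In the limit we get, almost everywhere,
\[
g^{ji}=-g^{ij},\qquad g^{i+1,j+1}=g^{ij}\circ T,\qquad g^{ij}+g^{jk}=g^{ik},
\]
and $g^{ij}\geq c^{ij}>0$ whenever $\alpha_i<\alpha_j$. For $f=g^{01}$ we have
$Z_j-Z_i=g^{ij}$, and (iii) follows. \hfill $\Box$

\section{Non-Archimedean permutations}

Equal values in data are often ranked by their time of appearance. This convention
already produces an example for (Q2).

\begin{theorem}\label{t:ties}
Let $(Y_n)_{n\in\mathbb Z}$ be the simple symmetric random walk, with $Y_0=0$. Put
$\alpha_i<\alpha_j$ if $Y_i<Y_j$, or if $Y_i=Y_j$ and $i<j$. The law of $\alpha$
is a stationary permutation which is generated by no process with stationary
increments.
\end{theorem}
{\sc Proof.} The permutation is a shift-commuting function of the sequence $x$ of
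increments of $Y$, so its law is stationary. Suppose that it is generated by a
process with stationary increments, and let $Z$ be the representative from Theorem
\ref{t:arch}(iii).

Let $0=\tau_0<\tau_1<\cdots$ be the nonnegative zeros of $Y$. The map
$Rx=T^{\tau_1(x)}x$ is invertible, its inverse being the shift to the last
negative zero. It is piecewise a power of $T$, so it preserves the law of $x$. We
have $Z_{\tau_{k+1}}-Z_{\tau_k}=h(R^kx)$, where $h=Z_{\tau_1}>0$. By Poincar\'e's
recurrence theorem, $Z_{\tau_k}\to\infty$ almost surely. But on the event $Y_1=1$
we have $Z_{\tau_k}<Z_1$ for all $k$, a contradiction. \hfill $\Box$

In this example no step has two disjoint steps inside it. So condition (ii) of
Theorem \ref{t:arch} cannot be restricted to $D=1$.

The stationary permutations form a compact metrizable space $\mathcal M$, in which
convergence means convergence of all pattern probabilities. The next theorem shows
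that the failure of the Archimedean condition is typical.

\begin{theorem}\label{t:generic}
The permutations generated by processes with stationary increments form a meagre
subset of $\mathcal M$.
\end{theorem}
{\sc Proof.} Let $a_M(\pi)$ be the largest size of an $M$-Archimedean family of
steps of $\pi$, and put
\[
\gamma_P(M)=\inf_{n\geq2}\ \frac1{n-1}\sum_{\pi\in S_n}P(\pi)\,a_M(\pi).
\]
If $P$ is generated by a process with stationary increments $X_n$, then
$\gamma_P(K^2)\geq\mathbb P(1/K\leq|X_1|\leq K)$, which is positive for large $K$.
The sets $\{P:\gamma_P(M)<\varepsilon\}$ are open. So it suffices to prove that
each of them is dense.

Fix integers $N,L,R\geq2$ and put $b=(N-1)R$. A {\em copy} of $\pi\in S_N$ is a
real sequence of length $N$ with pattern $\pi$. Take one copy as generation $1$.
In the interior of each step of each copy of generation $\ell<L$, place $R$ copies
of generation $\ell+1$. Make them so small that all copies of one generation
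occupy pairwise disjoint closed intervals. Generation $\ell$ has $b^{\ell-1}$
copies. Write each of them $b^{L-\ell}$ times, and concatenate all these blocks in
a fixed order. Finally, perturb the values so that they become distinct and all
strict inequalities survive. We obtain a pattern $\hat\pi$ of length $NLb^{L-1}$,
in which every generation accounts for the same number of blocks.

Let $\mathcal F$ be an $M$-Archimedean family of steps of $\hat\pi$. Mark a step
of a copy if one of its repetitions is in $\mathcal F$. Choose a step $v_1$ of
generation $1$ uniformly, and then choose $v_{\ell+1}$ uniformly among the $b$
steps of the copies placed in $v_\ell$. Each $v_\ell$ is uniform in its
generation.

In each later generation, at least $R$ copies descend from $v_\ell$. They are
disjoint and lie inside $v_\ell$. So, if $v_\ell$ is marked, at most $M$ of them
contain a marked step. Conditioning on the first marked term, we see that the
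expected number of marked terms among $v_1,\ldots,v_L$ is at most $1+LM/R$. Hence
$\mathcal F$ contains a proportion at most $1/L+M/R$ of the steps within blocks.

Now take any $P\in\mathcal M$. Cut $\mathbb Z$ into consecutive intervals of
length $NLb^{L-1}$, with a uniformly random phase. Order each interval by
$\hat\pi$, where the patterns $\pi\in S_N$ are drawn independently according to
$P$, and place each interval entirely above the preceding one. This defines a
stationary permutation $P'$. A given window of length $n$ lies in one block with
probability at least $1-n/N$, so $|P'(\sigma)-P(\sigma)|\leq n/N$ for
$\sigma\in S_n$. The steps between blocks have density $1/N$. Considering long
windows, we get
\[
\gamma_{P'}(M)\leq\frac1N+\frac1L+\frac MR.
\]
It remains to let $N$, $L$ and $R$ tend to infinity. \hfill $\Box$

The rest of the paper is devoted to (Q3).

\section{Fully ergodic processes}

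Some hypothesis is needed in (Q3). Patterns say nothing about the dependence
between the increments of an increasing process. Recurrence is not sufficient
either. If the $Y_n$ are independent standard exponential variables, then $Y$ and
$-Y$ have the same pattern probabilities and the same law of one increment, but
$\mathbb E X_1^2X_2$ equals $-2$ for the first process and $2$ for the second.

Let $Z$ be a process with stationary increments, and let $\mu$ be the law of the
sequence $X=(X_n)$. The map
\[
\widetilde T(x,u)=(Tx,\,u+x_1)
\]
preserves the infinite measure $m=\mu\otimes\mathrm{Leb}$. If we identify $(x,u)$
with the path $z$ which has increments $x$ and satisfies $z_0=u$, then
$\widetilde T$ is the shift of paths. We call $Z$ {\em fully ergodic} if
$\widetilde T$ is ergodic. In the terminology of \cite{schmidt}, $Z$ is then an
ergodic cocycle.

The values of a fully ergodic process are almost surely dense in $\mathbb R$.
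Indeed, the paths which visit a given rational interval form an invariant set of
positive measure.

The following sufficient condition is proved by Hopf's argument of comparing
averages over the past and over the future. We use his ratio ergodic theorem
\cite[Section 2.2]{aaronson} in this form. Suppose that $\widetilde T$ is
conservative, $g>0$ has integral one, and $\varphi$ is bounded. Then, almost
everywhere, $\sum_{k\geq0}g\circ\widetilde T^k=\infty$ and
\begin{equation}\label{e:hopf}
\frac{\sum_{k=0}^{n}(g\varphi)\circ\widetilde T^k}
{\sum_{k=0}^{n}g\circ\widetilde T^k}
\longrightarrow\mathbb E_{gm}(\varphi\mid\mathcal I),
\end{equation}
where $\mathcal I$ is the $\sigma$-field of invariant sets.

\begin{lemma}\label{l:hopf}
Suppose that $X$ is ergodic, that $\liminf_{n\to+\infty}|Z_n|<\infty$ almost
surely, and that the conditional law of $X_1$ given $(X_k)_{k\neq1}$ is almost
surely atomless. Then $Z$ is fully ergodic.
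\end{lemma}
{\sc Proof.} Take $g(z)=e^{-|z_0|}/2$. By the second hypothesis,
$\sum_{k\geq0}g\circ\widetilde T^k=\infty$ almost everywhere. The integral of this
sum over a wandering set is at most one, so wandering sets are null. Thus
$\widetilde T$ and its inverse are conservative.

Let $\varphi$ be a bounded function of finitely many coordinates of $z$. Deleting
finitely many terms from the sums in \eqref{e:hopf} does not change the limit. So
$\mathbb E_{gm}(\varphi\mid\mathcal I)$ is a function of $(z_n)_{n\geq1}$. Such
$\varphi$ are dense in $L^1(gm)$. Hence every bounded invariant function $F$
agrees almost everywhere with a function of $(z_n)_{n\geq1}$. The same argument
for $\widetilde T^{-1}$ shows that $F$ agrees with a function of
$(z_n)_{n\leq0}$. Writing $y=(x_k)_{k\neq1}$, we obtain
\[
F(x,u)=F^-(y,u)=F^+(y,\,u+x_1)\qquad\mbox{almost everywhere.}
\]
By the third hypothesis, for almost every $y$ there are uncountably many $x_1$ for
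which the second equality holds for almost all $u$. So $F^+(y,\cdot)$ has
uncountably many periods. The periods of an element of $L^\infty(\mathbb R)$ form
a closed subgroup of $\mathbb R$, and therefore $F^+(y,\cdot)$ is constant. Thus
$F$ is a $T$-invariant function of $x$ alone, and it is constant because $X$ is
ergodic. \hfill $\Box$

The lemma covers every recurrent random walk with atomless steps. By Atkinson's
theorem \cite{atkinson}, its second hypothesis holds whenever $X$ is ergodic and
integrable with mean zero.

It also covers centred Gaussian increments with a spectral density $\rho$ such
that $1/\rho$ is integrable. Such increments are ergodic, and by Kolmogorov's
interpolation theorem \cite{rozanov}, the conditional variance of one of them
given the others is positive. For fractional Brownian motion at integer times,
$\rho(\lambda)$ is comparable to $|\lambda|^{1-2H}$ on $[-\pi,\pi]$. So this
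process is fully ergodic for every Hurst index $H\in(0,1)$.

\section{Proof of rigidity: distortions}

By a {\em distortion} we mean a random strictly increasing right-continuous
function $G:\mathbb R\to\mathbb R$ with $G(0)=0$, such that $G(s+\cdot)-G(s)$ has
the same law as $G$ for every real $s$. The last property extends to a random $s$
independent of $G$, by conditioning on $s$. This has two consequences. A
composition of independent distortions is a distortion. Also, if $G$ is
independent of a process $Z$ with stationary increments, then $(G(Z_n))$ has
stationary increments and represents the same permutation as $Z$.

For a fully ergodic process, there is no other way to keep the patterns.

\begin{theorem}\label{t:dist}
Let $Z$ be fully ergodic, and let $Z'$ be a process with stationary increments
which has the same pattern probabilities. Then $Z$ and $Z'$ can be coupled so that
their increments are jointly stationary and $Z'_n=G(Z_n)$ for all $n$, where $G$
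is a distortion independent of $Z$.
\end{theorem}
{\sc Proof.} Draw $\alpha$ from the common stationary permutation. Then draw $Z$
and $Z'$ independently from their conditional laws given $\alpha$. This is the
relatively independent joining of the two sequences of increments $X$ and $X'$, so
they are jointly stationary. Almost surely, $Z_i<Z_j$ is equivalent to
$Z'_i<Z'_j$. Define
\[
G(t)=\inf\{Z'_n : Z_n>t\}.
\]
This function is right-continuous. Since the $Z_n$ are dense, it is finite and
strictly increasing. Also,
\begin{equation}\label{e:squeeze}
G(Z_n-)\leq Z'_n\leq G(Z_n).
\end{equation}
Let $\eta$ be the locally finite measure with $\eta(s,t]=G(t)-G(s)$, and write
$(\theta_s\eta)(E)=\eta(E+s)$. Shifting both $X$ and $X'$ replaces $G$ by
$G(X_1+\cdot)-X'_1$, and hence replaces $\eta$ by $\theta_{X_1}\eta$. Let
$\kappa_x$ be the conditional law of $\eta$ given $X=x$. By joint stationarity,
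$\kappa_{Tx}$ is the image of $\kappa_x$ under $\theta_{x_1}$ for almost every
$x$.

Let $\varphi$ be a bounded function on locally finite measures which is continuous
in the vague topology. The function
\[
F(x,u)=\int\varphi(\theta_{-u}\eta)\,d\kappa_x(\eta)
\]
is $\widetilde T$-invariant, so it equals a constant almost everywhere. It is
continuous in $u$. Therefore, for almost every $x$, it equals that constant for
all $u$. The case $u=0$ shows that $\eta$ is independent of $X$. The general case
shows that the law of $\eta$ is invariant under translations.

The probability that $\eta$ has an atom at $t$ thus does not depend on $t$. There
are only countably many atoms, so by Fubini's theorem this probability is zero. By
independence, $G$ is almost surely continuous at every $Z_n$. Now
\eqref{e:squeeze} gives $Z'_n=G(Z_n)$, and in particular $G(0)=0$. So $G$ is
determined by $\eta$, and it is a distortion independent of $Z$. \hfill $\Box$

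\section{Proof of rigidity: the law of one increment}

We now show that a distortion cannot preserve the law of an increment without
preserving the increment itself. For square integrable increments this is a short
computation. The main task is to dispense with moments.

We use two standard facts on a Markov kernel $K$ on a Polish space
\cite[Chapter 4]{bh}. Every invariant probability measure is a mixture of ergodic
ones. If $\nu$ is ergodic and $E$ is a Borel set, then the Ces\`aro means of
$K^n(t,E)$ converge to $\nu(E)$ for $\nu$-almost every $t$.

\begin{lemma}\label{l:fixed}
Let $G$ be a distortion and let $V>0$ be a random variable independent of $G$. If
$G(V)$ and $V$ have the same law, then $G(V)=V$ almost surely.
\end{lemma}
{\sc Proof.} For $t>0$, let $K(t,\cdot)$ be the law of $G(t)$. This is a Markov
kernel on $(0,\infty)$, and the law $\nu$ of $V$ is invariant for it. We must show
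that $K(t,\{t\})=1$ for $\nu$-almost every $t$. This property passes to mixtures,
so we may assume that $\nu$ is ergodic.

We first prove that $\nu$ has bounded support. Let $G_n$ be the composition of $n$
independent copies of $G$. It is a distortion, and $G_n(t)$ has law
$K^n(t,\cdot)$. Let $a,b>0$, let $k$ be a positive integer, and let $s\geq kt$.
The $k$ increments $G_n(jt)-G_n((j-1)t)$, $1\leq j\leq k$, are positive and have
the law of $G_n(t)$. Their sum is at most $G_n(s)$. If $G_n(s)\leq b$, then at
most $b/a$ of them exceed $a$. Taking expectations, we get
\begin{equation}\label{e:tails}
K^n\bigl(t,(a,\infty)\bigr)\leq K^n\bigl(s,(b,\infty)\bigr)+\frac{b}{ak}.
\end{equation}
Choose $a$ and $b$ with $\nu(a,\infty)>2/3$ and $\nu(b,\infty)<1/3$, and then
$k>3b/a$. For $\nu$-almost every starting point, the Ces\`aro means for both
half-lines converge to their $\nu$-measures. If the support were unbounded, we
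could find two such points $t$ and $s$ with $s\geq kt$. Averaging \eqref{e:tails}
over $n$ would then give $2/3<1/3+1/3$, which is false.

So $V$ is bounded. The function $t\mapsto\mathbb E\,G(t)$ is additive and
nondecreasing on $(0,\infty)$. It is finite at some point because
$\mathbb E\,G(V)=\mathbb E\,V<\infty$. Hence it equals $ct$, and the same equality
forces $c=1$. Therefore $\mathbb E\,[V\,G(V)]=\mathbb E\,V^2$, and
\[
\mathbb E\,(G(V)-V)^2=\mathbb E\,G(V)^2-\mathbb E\,V^2=0.
\]
The lemma follows. \hfill $\Box$

\begin{theorem}\label{t:rigid}
Let $Z$ be fully ergodic, and let $Z'$ be a process with stationary increments
which has the same pattern probabilities. If $|Z'_1|$ and $|Z_1|$ have the same
law, then $Z'$ and $Z$ have the same law.
\end{theorem}
{\sc Proof.} Use the coupling of Theorem \ref{t:dist} and put $V=|X_1|$. For
$t>0$, the variables $-G(-t)$ and $G(t)$ have the same law. So $G(V)$ has the law
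of $|G(X_1)|=|X'_1|$, which is the law $\nu$ of $V$. By Lemma \ref{l:fixed}, for
$\nu$-almost every $t$ we have $G(t)=t$ almost surely, and then also $G(-t)=-t$
almost surely. Hence $X'_1=X_1$ almost surely. Joint stationarity gives $X'_n=X_n$
for all $n$. \hfill $\Box$

Within the class of fully ergodic processes, the law of an increment is needed
only to fix the unit of length.

\begin{corollary}\label{c:scale}
If two fully ergodic processes $Z$ and $Z'$ have the same pattern probabilities,
then $Z'$ has the law of $cZ$ for some constant $c>0$.
\end{corollary}
{\sc Proof.} The preceding proof shows that two copies of $Z'$ which are
conditionally independent given $\alpha$ coincide. So $Z'$ is almost surely a
function of $\alpha$. In the coupling of $Z$ and $Z'$ from Theorem \ref{t:dist},
the distortion $G$ is therefore a function of $Z$. It is also independent of $Z$,
so it is deterministic. A deterministic distortion is additive and increasing,
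hence linear. \hfill $\Box$

Bandt \cite[Section 6]{bandt2} also asked whether a process must be self-similar
if all the processes $(Z_{dn})_n$, $d\geq1$, have the same pattern probabilities.
If these processes are fully ergodic, Corollary \ref{c:scale} shows that it must,
in the sense that $(Z_{dn})_n$ has the law of $c_dZ$ for some constants $c_d>0$.

\section{Failure of rigidity: transient case}

A random walk is either recurrent or transient; in the second case
$|Z_n|\to\infty$ almost surely. Recurrent walks with atomless steps are covered by
Lemma \ref{l:hopf} and Theorem \ref{t:rigid}. For all the other walks with
atomless steps, the conclusion fails.

\begin{lemma}\label{l:transient}
Let $Z$ be a transient random walk with atomless steps. There is a process $Z'$
with stationary ergodic increments which has the same pattern probabilities and
the same law of one increment as $Z$, but a different law.
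\end{lemma}
{\sc Proof.} By the zero-one law, after replacing $Z$ by $-Z$ if necessary, we may
assume that $\limsup_{n\to+\infty}Z_n=+\infty$ almost surely.

Suppose first that $X_1>0$ almost surely. Let $F$ be its distribution function,
let $U$ be uniform on $(0,1)$, and put $X'_n=F^{-1}(\{U+n\sqrt2\})$, where braces
denote the fractional part. These increments are positive, stationary and ergodic,
and have the required law. They are not independent, since $X'_2$ is a function of
$X'_1$.

Now let $X_1$ take both signs. Choose $L$ such that
$p=\mathbb P(0<X_1\leq L/2)$ is positive. We claim that
\[
q=\mathbb P\bigl(Z_n\notin[-L,0]\mbox{ for all }n\geq1\bigr)>0.
\]
Otherwise the first time $n\geq1$ with $Z_n\in[-L,0]$ is almost surely finite.
Start from any time $k$ and apply this stopping rule repeatedly. We obtain a
subsequence of the walk whose increments are independent, identically distributed
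and in $[-L,0)$. It tends to $-\infty$, so if $Z_k>0$, it enters $[-L,0]$. Since
$Z_k>0$ for arbitrarily large $k$, the walk visits $[-L,0]$ infinitely often. This
contradicts transience and proves the claim.

Call the increment $X_k$ {\em free} if $Z_k$ is the immediate successor of
$Z_{k-1}$ among the values $Z_n$, $n\in\mathbb Z$. This property depends only on
the permutation. The sequences $(Z_{2+n}-Z_2)_{n\geq1}$ and $(-Z_{-n})_{n\geq1}$
are copies of the walk, independent of each other and of $(X_1,X_2)$. If both
avoid $[-L,0]$ and $X_1,X_2\in(0,L/2]$, then $X_1$ and $X_2$ are free. So the
event
\[
E=\{X_1\mbox{ and }X_2\mbox{ are free, and }X_1>X_2\}
\]
has probability at least $p^2q^2/2>0$.

Negative increments are not free, so all maximal runs of consecutive free
increments are finite. Sort the increments of each such run in increasing order,
and call the resulting sequence $X'$. It is a shift-commuting function of $X$,
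hence stationary and ergodic.

If a run leads from time $a$ to time $b$, then the only values of the walk in
$(Z_a,Z_b)$ are $Z_{a+1}<\cdots<Z_{b-1}$. Sorting moves these values within that
interval and keeps their order. So $Z'$ represents the same permutation as $Z$.
Between any two negative increments, $X'$ is a rearrangement of $X$. By the
ergodic theorem, $X'_1$ and $X_1$ therefore have the same law. Finally, the event
$E$ is impossible for $Z'$, so the laws of the two processes differ. \hfill $\Box$

We do not classify all processes with stationary increments for which the answer
to (Q3) is positive, but for random walks the answer is now complete. Theorems
\ref{t:arch}, \ref{t:generic} and \ref{t:rigid}, together with Lemmas
\ref{l:hopf} and \ref{l:transient}, give our final statement.

\begin{theorem}
A stationary permutation $P$ is generated by a process with stationary increments
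if and only if $\lim_{M\to\infty}\delta_P(D,M)=0$ for every $D$, and such
permutations form a meagre set. Among all processes with stationary increments, a
fully ergodic process is determined in law by its pattern probabilities and the
law of one increment. A random walk with atomless steps is determined by these
data if and only if it is recurrent.
\end{theorem}

\end{document}
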